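\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HM}{\mathbf H}
\newcommand{\per}{\mathrm{per}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Span}{\operatorname{Span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Lowest eigenvalues, modulational dichotomies,\\ and instability of periodic patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pogan, Scheel, and Zumbrun showed that co-periodic and sideband stability are incompatible for periodic patterns of viscoelasticity with strain-gradient effects, Cahn--Hilliard systems, and coupled conservative--reaction diffusion equations, unless the unconstrained Hessian of the energy is nonnegative. We give a short, self-contained proof of this modulational dichotomy, common to the three models. The intermediate value theorem, applied to the lowest eigenvalue of a self-adjoint operator, gives a real growing mode at every small nonzero Bloch frequency. As the frequency tends to zero, either the growth rate tends to zero or a subsequence of modes converges to a co-periodic growing mode. No modulation equations, eigenvalue counts, or nondegeneracy hypotheses are needed. We also include a short proof of the signature identity on which the original treatment rests.
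\end{abstract}

\maketitle

\section{Introduction}

In this paper, we revisit the stability of stationary, spatially periodic solutions of three dissipative systems with conservation laws: viscoelasticity with strain-gradient effects, the Cahn--Hilliard equations, and equations of Keller--Segel type. Our aims are (i) to give an elementary proof of the \emph{modulational dichotomy} of Pogan, Scheel, and Zumbrun \cite{PSZ}, and (ii) to free it from the nondegeneracy assumptions made there.

The dichotomy concerns the Hessian $A$ of the energy at the pattern, taken on all periodic functions, without mass constraint. It asserts that \emph{if $A$ is not nonnegative, then the pattern is co-periodically unstable or sideband unstable}. For nonconstant scalar patterns the hypothesis always holds. This is the content of Theorems 5.1, 5.6, and 5.9 of \cite{PSZ}, and of Theorem \ref{t:main} below.

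The first results of this kind were obtained by Evans function computations for scalar patterns in one dimension, by Oh and Zumbrun \cite{OZ} for viscoelasticity and by Howard \cite{Ho} for Cahn--Hilliard. Two general arguments are given in \cite{PSZ}. The first relates co-periodic stability to the signature of the Jacobian $\partial c/\partial\omega$ of the constraints with respect to the Lagrange multipliers. It then finds the same Jacobian in the Whitham equations, whose well-posedness is necessary for sideband stability. The second \cite[Section 5.5]{PSZ} is the simplest earlier argument that we know. It writes the Floquet operator as $-M_\xi A_\xi$ and equates the unstable indices of this operator and of $A_\xi$ by conjugation with $M_\xi^{1/2}$. For viscoelasticity, where $M$ is not symmetric, it adds a vanishing viscosity homotopy and excludes imaginary eigenvalues along the way. It then locates the unstable eigenvalues by spectral perturbation and a property, (E1), of the center subspace at $\xi=0$.

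Here, we observe that there is no need to count eigenvalues, or to follow any through the complex plane. For real $\lambda>0$ and small Bloch frequency $\xi\ne0$, each of the three eigenvalue problems reads
\begin{equation}\label{pencil}
\big(S+P_\xi(\lambda)\big)f=0,
\end{equation}
where $S$ is a Schr\"odinger operator, nonnegative exactly when $A$ is, and $P_\xi(\lambda)$ is bounded and nonnegative. The lowest eigenvalue of $S+P_\xi(\lambda)$ is negative at $\lambda=0$ and nonnegative for large $\lambda$, so it vanishes at some $\lambda(\xi)>0$. If $\lambda(\xi)\to0$ as $\xi\to0$, this is sideband instability. If not, Rellich's theorem gives a co-periodic growing mode.

The ingredients have a history. That a nonzero Bloch frequency removes the constraint is the starting point of \cite[Section 5.5]{PSZ}. Self-adjoint nonlocal forms of the Cahn--Hilliard and phase-field eigenvalue problems go back at least to Bates and Fife \cite{BF}. For viscoelasticity, the link between variational and dynamical instability, and the reality of unstable eigenvalues, are found in Zumbrun \cite{Z}. Finding a growing mode by continuation in the growth rate is a familiar device; see Lin \cite{L} and, closest to our use of it, Guo and Tice \cite{GT}. Our contribution is to show that this device and one compactness argument give the entire dichotomy. The saving is greatest for viscoelasticity, which becomes no harder than the gradient cases.

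The proof occupies Sections \ref{s:prelim}--\ref{s:dich}. It does not use the signature identity \cite[Theorem 2.7]{PSZ}, the main abstract result of that paper, which we prove separately in Section \ref{s:sig}.

\section{Preliminaries: Bloch waves and ground states}\label{s:prelim}

\subsection{Bloch waves}
Fix a lattice of periods $\Gamma\subset\R^n$, with cell $\Omega$. For $\xi\in\R^n$, let $L^2_\xi$ and $H^1_\xi$ be the spaces of locally $L^2$, respectively $H^1$, functions with
\[
f(x+p)=e^{i\xi\cdot p}f(x),\qquad p\in\Gamma.
\]
We write $L^2_\per$ and $H^1_\per$ when $\xi=0$. Throughout, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Omega)$.

\begin{definition}
Let $X^*$ be a $\Gamma$-periodic stationary solution of an evolution equation. We call $\lambda$ a \emph{$\xi$-eigenvalue} if the equation linearized about $X^*$ has a solution $e^{\lambda t}Y(x)$ with $0\ne Y\in L^2_\xi$. We say that $X^*$ is
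\begin{itemize}
\item[(i)] \emph{co-periodically unstable} if it has a $0$-eigenvalue with positive real part;
\item[(ii)] \emph{sideband unstable} if it has $\xi_j$-eigenvalues $\lambda_j$ with $\operatorname{Re}\lambda_j>0$, $\xi_j\to0$, and $\lambda_j\to0$;
\item[(iii)] \emph{modulationally unstable} if, for some $\xi$, it has a $\xi$-eigenvalue with positive real part.
\end{itemize}
\end{definition}

Thus the $\xi$-eigenvalues are the eigenvalues of the Floquet operator of \cite[Section 5.5]{PSZ}. By elliptic regularity, it suffices in our examples to solve the eigenvalue equations in the sense of distributions.

Two kinds of operators appear below. The first is $N=-\nabla_x\cdot(\beta\nabla_x)$, with periodic scalar coefficient $\beta\ge\beta_0>0$. Expanding in Fourier series, we have for small $\xi$
\begin{equation}\label{N}
N\ge\beta_0|\xi|^2\quad\text{on }L^2_\xi .
\end{equation}
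Hence $N^{-1}$ is bounded and positive on $L^2_\xi$ for small $\xi\ne0$. The second is
\begin{equation}\label{S}
S=-\sum_{j=1}^n\partial_j(h\,\partial_j\,\cdot\,)+U,\qquad h\ge h_0>0,\quad U\ge-K,\quad K>0,
\end{equation}
where $h\in C^1$ and $U\in C^0$ are periodic, real, symmetric matrices. On each $L^2_\xi$, this operator is self-adjoint with compact resolvent, and its quadratic form satisfies
\begin{equation}\label{garding}
\langle Sf,f\rangle\ge h_0\|\nabla_xf\|^2-K\|f\|^2,\qquad f\in H^1_\xi .
\end{equation}

\subsection{Ground states}
We recall a classical fact.

\begin{lemma}\label{l:scalar}
Suppose that $S$ is scalar and that $Sw=0$ for some real, periodic $w\not\equiv0$ of mean zero. Then $S$ is not nonnegative on $H^1_\per$.
\end{lemma}

\begin{proof}
Suppose that it is. The quadratic form vanishes at $w$, hence at $|w|$. So $|w|$ is a minimizer, and $S|w|=0$ weakly. By Harnack's inequality \cite[Theorem 8.20]{GiT}, a nonnegative weak solution of $Sf=0$ is either identically zero or everywhere positive. But $w$ is continuous with mean zero, so it vanishes somewhere.
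\end{proof}

\section{Examples: reduction to a self-adjoint family}\label{s:models}

For each model, we fix a periodic stationary solution and denote by $A$ the Hessian of the energy $\mathcal E$ there. Coefficients in linearized equations are evaluated at this solution. We exhibit an operator $S$ of the form \eqref{S} and, for small $\xi\ne0$ and $\lambda\ge0$, bounded self-adjoint operators $P_\xi(\lambda)$ on $L^2_\xi$. For $\lambda>0$, a nonzero solution of \eqref{pencil} will make $\lambda$ a $\xi$-eigenvalue, and we will have
\begin{equation}\label{p1}\tag{P1}
P_\xi(\lambda)\ge0,\qquad P_\xi(0)=0,\qquad \lambda\mapsto P_\xi(\lambda)\text{ is norm continuous;}
\end{equation}
\begin{equation}\label{p2}\tag{P2}
S+P_\xi(\Lambda)\ge0\quad\text{for some $\Lambda>0$ independent of $\xi$.}
\end{equation}

\subsection{Viscoelasticity with strain-gradient effects}
For $x\in\R$ and $\tau,u\in\R^d$, consider
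\begin{equation}\label{V}
\tau_t=u_x,\qquad u_t=\big(\nabla W(\tau)-(\nabla\Psi(\tau_x))_x+b(\tau)u_x\big)_x,
\end{equation}
with $\mathcal E=\int_\Omega\frac12|u|^2+W(\tau)+\Psi(\tau_x)$. Here $W,\Psi,b$ are smooth, $\nabla^2\Psi\ge h_0>0$, and $b\ge b_0>0$ is a scalar or a symmetric matrix. At a stationary solution, $u^*$ and $\nabla W(\tau^*)-(\nabla\Psi(\tau^*_x))_x$ are constant. Thus\footnote{In \cite{PSZ}, this second variation is displayed with $\nabla^2\Psi$ outside both derivatives. The divergence form is the one obtained by differentiating $\mathcal E$ twice.}
\[
S=-\partial_x\big(\nabla^2\Psi(\tau^*_x)\partial_x\,\cdot\,\big)+\nabla^2W(\tau^*),\qquad A=\operatorname{diag}(S,I),\qquad S\tau^*_x=0.
\]
The eigenvalue equations are $\lambda\tau=u_x$ and $\lambda u=(S\tau+bu_x)_x$. For $\lambda>0$ and any $\xi$, they are equivalent to $\tau=f$, $u=\lambda^{-1}(Sf+\lambda bf)_x$, and
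\begin{equation}\label{eV}
\lambda^2f=(Sf+\lambda bf)_{xx}.
\end{equation}
For small $\xi\ne0$, this is \eqref{pencil} with
\[
P_\xi(\lambda)=\lambda b+\lambda^2N^{-1},\qquad N=-\partial_x^2 .
\]
Property \eqref{p1} is clear, and \eqref{p2} holds with $\Lambda=K/b_0$.

\subsection{Cahn--Hilliard systems}
For $x\in\R^n$, $u\in\R^m$, and smooth $W$, consider
\begin{equation}\label{CH}
u_t=\Delta\big(\nabla W(u)-\Delta u\big),
\end{equation}
with $\mathcal E=\int_\Omega\frac12|\nabla_xu|^2+W(u)$. At a stationary solution, $\nabla W(u^*)-\Delta u^*$ is periodic and harmonic, hence constant. Thus
\[
S=A=-\Delta+\nabla^2W(u^*),\qquad S\partial_ju^*=0.
\]
The eigenvalue equation is
\begin{equation}\label{eCH}
\lambda f=\Delta Sf.
\end{equation}
For small $\xi\ne0$, this is \eqref{pencil} with
\[
P_\xi(\lambda)=\lambda N^{-1},\qquad N=-\Delta.
\]
Again \eqref{p1} is clear. Since $S+\Lambda N^{-1}\ge N+\Lambda N^{-1}-K\ge2\sqrt\Lambda-K$, property \eqref{p2} holds with $\Lambda=K^2/4$.

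\subsection{Coupled conservative--reaction diffusion equations}
For $x\in\R^n$ and $u,v\in\R$, consider
\begin{equation}\label{KS}
u_t=\nabla_x\cdot\big(a(u)\nabla_xu-b(u)\nabla_xv\big),\qquad v_t=\Delta v+\delta u+g(v),
\end{equation}
where $a,b,g\in C^3$ and $a,b,\delta>0$. With $F''=a/b$ and $G'=g$, the energy is
\[
\mathcal E=\int_\Omega F(u)-uv+\delta^{-1}\big(\tfrac12|\nabla_xv|^2-G(v)\big),
\]
and the first equation reads $u_t=\nabla_x\cdot\big(b(u)\nabla_x(F'(u)-v)\big)$. Testing it with $F'(u^*)-v^*$ shows that this quantity is constant at a stationary solution. In particular, $\rho\,\partial_ju^*=\partial_jv^*$, where $\rho:=F''(u^*)\ge\rho_0>0$. Differentiating the second equation and completing the square in the Hessian, we find
\[
S=-\Delta-g'(v^*)-\delta\rho^{-1},\qquad S\partial_jv^*=0,\qquad
\langle A(u,v),(u,v)\rangle=\int_\Omega\rho\,|u-\rho^{-1}v|^2+\delta^{-1}\langle Sv,v\rangle .
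\]
With $N=-\nabla_x\cdot(b\nabla_x)$, the eigenvalue equations for $(u,v)=(u,f)$ are
\begin{equation}\label{eKS}
\lambda u=-N(\rho u-f),\qquad \lambda f=\Delta f+g'f+\delta u.
\end{equation}
For small $\xi\ne0$, the first is equivalent to
\begin{equation}\label{slave}
u=(\rho+\lambda N^{-1})^{-1}f,\qquad\text{whence }\|u\|\le\rho_0^{-1}\|f\|.
\end{equation}
The second is then \eqref{pencil} with
\[
P_\xi(\lambda)=\lambda+\delta\big[\rho^{-1}-(\rho+\lambda N^{-1})^{-1}\big].
\]
The bracket is nonnegative, because inversion reverses the order of positive operators. This gives \eqref{p1}, and \eqref{p2} with $\Lambda=K$.

\section{Sideband instability and modulational dichotomies}\label{s:dich}

We can now treat the three models together.

\begin{theorem}\label{t:main}
Let $X^*$ be a periodic or multiply periodic stationary solution of \eqref{V}, \eqref{CH}, or \eqref{KS}, and assume that $A$ is not nonnegative on periodic functions. Then:
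\begin{itemize}
\item[(i)] For every sufficiently small $\xi\ne0$, there is a real $\xi$-eigenvalue $\lambda(\xi)>0$. In particular, $X^*$ is modulationally unstable.
\item[(ii)] Either there is a real positive $0$-eigenvalue, or $\lambda(\xi)\to0$ as $\xi\to0$. In particular, $X^*$ is co-periodically unstable or sideband unstable.
\item[(iii)] The assumption on $A$ holds for every nonconstant $X^*$ in the scalar cases: \eqref{V} with $d=1$, \eqref{CH} with $m=1$ and any $n$, and \eqref{KS} with any $n$.
\end{itemize}
\end{theorem}

\begin{proof}
By the formulas for $A$ in Section \ref{s:models}, the assumption says exactly that $\langle S\phi,\phi\rangle<0$ for some $\phi\in H^1_\per$. Take $\|\phi\|=1$.

(i) Set $\phi_\xi=e^{i\xi\cdot x}\phi\in H^1_\xi$. By continuity, there is $\gamma>0$ such that $\langle S\phi_\xi,\phi_\xi\rangle\le-\gamma$ for all small $\xi$. Fix such a $\xi\ne0$. The operator $S+P_\xi(\lambda)$ is self-adjoint with compact resolvent, and its lowest eigenvalue is
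\[
\mu(\lambda)=\min\big\{\langle(S+P_\xi(\lambda))f,f\rangle:\ f\in H^1_\xi,\ \|f\|=1\big\}.
\]
Since $|\mu(\lambda)-\mu(\lambda')|\le\|P_\xi(\lambda)-P_\xi(\lambda')\|$, the function $\mu$ is continuous. By \eqref{p1} and \eqref{p2},
\[
\mu(0)\le-\gamma<0\le\mu(\Lambda).
\]
Hence $\mu$ vanishes at some $\lambda(\xi)\in(0,\Lambda]$. There \eqref{pencil} has a solution $f_\xi$ with $\|f_\xi\|=1$, so $\lambda(\xi)$ is a $\xi$-eigenvalue.

(ii) Suppose that $\lambda(\xi)\not\to0$. Then $\lambda(\xi)\to\lambda_*\in(0,\Lambda]$ along some sequence $\xi\to0$. By \eqref{garding} and \eqref{p1},
\[
h_0\|\nabla_xf_\xi\|^2-K\le\langle Sf_\xi,f_\xi\rangle=-\langle P_\xi(\lambda(\xi))f_\xi,f_\xi\rangle\le0 .
\]
By Rellich's theorem, a subsequence of $f_\xi$ converges in $L^2_{\rm loc}(\R^n)$ to some $f\in H^1_\per$ with $\|f\|=1$. In the case of \eqref{KS}, the bound \eqref{slave} lets us assume that $u_\xi$ converges weakly as well, to a periodic limit. The differential equations \eqref{eV}, \eqref{eCH}, \eqref{eKS} are linear and do not contain $\xi$, so we may pass to the limit in the sense of distributions. Thus $\lambda_*>0$ is a $0$-eigenvalue.

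(iii) Apply Lemma \ref{l:scalar} to a derivative $\tau^*_x$, $\partial_ju^*$, or $\partial_jv^*$ that is not identically zero. For \eqref{KS}, there is such a $\partial_jv^*$ because $\rho\,\partial_ju^*=\partial_jv^*$.
\end{proof}

\begin{remark}
Theorem \ref{t:main} contains Theorems 5.1, 5.6, and 5.9 of \cite{PSZ}. It needs no family of nearby patterns, no invertibility of $\partial c/\partial\omega$, and no information on the center subspace. Part (iii) also shows that the exception allowed in \cite[Theorem 5.9]{PSZ} for multiply periodic solutions never occurs for a nonconstant pattern.
\end{remark}

We recover also the continuation result \cite[Corollary 5.2]{PSZ}. Call a solution of \eqref{V} \emph{decoupled} if exactly one component $\tau^*_j$ is nonconstant.

\begin{corollary}
Consider a continuous branch of periodic stationary solutions of \eqref{V} that contains a decoupled solution and is transverse, in the sense that $\ker S\subset L^2_\per$ has constant dimension along it. Then (i) and (ii) of Theorem \ref{t:main} hold along the whole branch.
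\end{corollary}

\begin{proof}
At the decoupled solution, the diagonal entry $S_{jj}$ is a scalar operator annihilating $\partial_x\tau^*_j$. By Lemma \ref{l:scalar}, $S$ has a negative eigenvalue. The eigenvalues of $S$ vary continuously along the branch, and by transversality none can reach zero from below.
\end{proof}

\section{Variational stability: the signature identity}\label{s:sig}

We turn to the abstract setting of \cite[Section 2]{PSZ}, with an energy $\mathcal E$ and constraints $C=(C_1,\dots,C_r)$ on a real Hilbert space $\HM$. Let $X(\omega)$ be a $C^1$ family, defined near $\omega^*\in\R^r$, of solutions of
\begin{equation}\label{EL}
\nabla\mathcal E(X)+\omega\cdot\nabla C(X)=0,
\end{equation}
and set $c(\omega)=C(X(\omega))$. Evaluating at $\omega^*$, let $A=\nabla^2\mathcal E+\omega^*\cdot\nabla^2C$ be the self-adjoint linearization of \eqref{EL}, and let $\mathcal V=\{\nabla C_1,\dots,\nabla C_r\}^\perp$. The signature is $\sigma=(\sigma_-,\sigma_0,\sigma_+)$. Here $\sigma_0$ is the dimension of the kernel, and $\sigma_\pm$ is the supremum of the dimensions of finite-dimensional subspaces of the domain on which $\pm\langle A\cdot,\cdot\rangle$ is positive definite.

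\begin{theorem}\label{t:sig}
If $\partial c/\partial\omega$ is invertible at $\omega^*$, then $\sigma(A)=\sigma(A|_{\mathcal V})+\sigma(-\partial c/\partial\omega)$.
\end{theorem}

\begin{proof}
Let $Y_j=\partial X/\partial\omega_j$ and $\mathcal Y=\Span\{Y_j\}$. Differentiating \eqref{EL} gives $AY_j=-\nabla C_j$. Hence the form $\langle A\cdot,\cdot\rangle$ has the invertible matrix $-\partial c/\partial\omega$ on $\mathcal Y$, and $\mathcal V=(A\mathcal Y)^\perp$. It follows that $\HM=\mathcal V\oplus\mathcal Y$, with summands orthogonal for the form.

On a finite-dimensional $E$ with $\mathcal Y\subset E\subset\dom A$, the form is therefore block diagonal with respect to $E=(E\cap\mathcal V)\oplus\mathcal Y$, and the indices $\sigma_\pm$ of the blocks add. Every finite-dimensional subspace of $\dom A$ lies in such an $E$, so the supremum over $E$ gives the claim for $\sigma_\pm$. Finally, $\ker A\subset(A\mathcal Y)^\perp=\mathcal V$, which gives the claim for $\sigma_0$.
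\end{proof}

\begin{remark}
The nullity is unchanged if $A|_{\mathcal V}$ is read as the compression of $A$ to $\mathcal V$. Indeed, for $y\in\mathcal V\cap\dom A$ we have $Ay\perp\mathcal Y$, so $Ay\perp\mathcal V$ forces $Ay=0$.

The identity and the splitting are classical; see Maddocks \cite{M}, and \cite{KP,TZ} for other proofs and extensions. We claim no new idea here. Passing to finite-dimensional subspaces merely removes the projections, the change of variables in $\HM$, and the spectral decomposition used in \cite{PSZ}.
\end{remark}

\section{Discussion}

\subsection{Growth rates}
The proof also bounds $\lambda(\xi)$ from below. Testing with $\phi_\xi$ gives $0=\mu(\lambda(\xi))\le-\gamma+\|P_\xi(\lambda(\xi))\|$. By \eqref{N}, $\|P_\xi(\lambda)\|$ is at most a constant times $\lambda+\lambda^2|\xi|^{-2}$ for \eqref{V}, and a constant times $\lambda|\xi|^{-2}$ for \eqref{CH} and \eqref{KS}. Hence, for some $\theta>0$,
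\[
\lambda(\xi)\ge\theta|\xi|\quad\text{for \eqref{V}},\qquad\lambda(\xi)\ge\theta|\xi|^2\quad\text{for \eqref{CH} and \eqref{KS}}.
\]
These are the orders suggested by the loss of hyperbolicity, respectively parabolicity, of the Whitham equations in \cite{PSZ}.

\subsection{The system case}
For systems, the assumption on $A$ cannot be dropped. Take $d=2$, $W(\tau)=\frac14(1-|\tau|^2)^2$, and $\Psi(p)=\frac12|p|^2$. Then $\tau^*=\sqrt{1-k^2}\,(\cos kx,\sin kx)$, $u^*=0$ is a stationary solution of \eqref{V}. Write $f=R(kx)(p,q)^T$, where $R$ denotes rotation. The classical computation of Eckhaus \cite{E} gives, on every $H^1_\xi$,
\[
\langle Sf,f\rangle=\|p_x\|^2+\|q_x+2kp\|^2+2(1-3k^2)\|p\|^2,
\]
which is nonnegative for $0<k^2\le1/3$. Every Bloch eigenfunction of \eqref{V} satisfies
\[
\operatorname{Re}\lambda\,\big(\|u\|^2+\langle S\tau,\tau\rangle\big)=-\langle bu_x,u_x\rangle .
\]
So $\operatorname{Re}\lambda>0$ would force $u=0$, and then $\tau=0$. These waves are therefore not modulationally unstable. We make no claim about the stronger, diffusive stability considered in \cite{JNRZ}.

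\subsection{Multiply periodic viscoelasticity}
The full equations of viscoelasticity in several space dimensions lie outside both Theorem \ref{t:main} and the dichotomies of \cite{PSZ}. There the strain must be a gradient, and this constraint survives at $\xi\ne0$.

\end{document}
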